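\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\DeclareMathOperator{\PG}{PG}
\numberwithin{equation}{section}

\title{\textbf{An Elementary Proof of the Length Bound\\ for Minimal Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alfarano, Borello, Neri and Ravagnani proved that a minimal linear code of dimension $k$ over $\Fq$ has length at least $(q+1)(k-1)$. Their proof and its later simplifications depend on the polynomial method. We give a proof of a few lines, valid for all $q$ and $k$, that uses only row reduction and counting. It starts from a codeword of maximum weight, and this is the only codeword that needs to be minimal. In geometric form, the same argument gives the known lower bound for cutting blocking sets in every codimension.
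\end{abstract}

\section*{Introduction}

A linear code is \textit{minimal} when each of its nonzero codewords is determined, up to a scalar, by the requirement of vanishing outside its support. Such codes arise in secret sharing~\cite{Massey,AB}. They are also the coding-theoretic form of \textit{cutting} (or \textit{strong}) \textit{blocking sets}, the point sets of a finite projective space that meet each hyperplane in a spanning subset~\cite{DGMP,BB,ABN,TQLZ}.

A basic question is how short a minimal code can be. Alfarano, Borello, Neri and Ravagnani~\cite[Theorem~2.14]{ABNR} showed that every minimal code of length $n$ and dimension $k$ over $\Fq$ satisfies
\begin{equation}\label{eq:main}
n\ge (q+1)(k-1). \tag{$\ast$}
\end{equation}
For $k-1\le q$ this follows from a result of Beutelspacher on multiple blocking sets~\cite{Beu}. The difficulty lies in removing that restriction.

We know of three proofs of~\eqref{eq:main} in full generality. The original one starts from a codeword of minimum weight. It uses the Alon--F\"uredi Theorem, a computation of coefficients and the Combinatorial Nullstellensatz to find a second codeword whose support overlaps the first in many positions. H\'eger and Nagy~\cite[Section~3.1]{HN} gave a much shorter geometric proof, which starts from a hyperplane containing as many points of the blocking set as possible. Bishnoi, D'haeseleer, Gijswijt and Potukuchi~\cite[Section~2]{BDGP} deduced~\eqref{eq:main} from a bound for affine blocking sets in codimension two. Both of these shorter proofs rest on the theorem of Jamison~\cite{Jam} and Brouwer--Schrijver~\cite{BS} on blocking the hyperplanes of an affine space, which is itself proved with polynomials.

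\paragraph{Our contribution.} We show that none of these tools is needed if one starts from a codeword of \textit{maximum} weight. A second codeword is then supplied by row reduction, and a single comparison of weights finishes the proof. No external result is used.

The comparison itself is known from the theory of anticodes. It shows that deleting the support of a codeword of maximum weight $w$ leaves a code of maximum weight at most $w/q$; see Zhang, Chen, Lin and Liu~\cite[Lemma~3.3]{ZCLL} and Deng~\cite[Section~5.2]{Deng}. There it serves to bound the length of a code from above. What we add is the observation that, combined with minimality, it gives the lower bound~\eqref{eq:main} at once. To our knowledge this has not been noticed before. The note contains:
\begin{enumerate}
\item a proof of~\eqref{eq:main} under the weaker hypothesis that some codeword of maximum weight is minimal (Theorem~\ref{thm:main}), a form in which the bound is sharp for all $q$ and $k\ge2$ (Example~\ref{ex:sharp});
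\item a geometric version of the proof, which covers all codimensions (Theorem~\ref{thm:geom}).
\end{enumerate}

\paragraph{Outline.} Section~\ref{sec:1} fixes the terminology. Section~\ref{sec:2} proves the bound and compares the argument with earlier ones. Section~\ref{sec:3}, which can be read independently of Section~\ref{sec:2}, treats cutting blocking sets.

\section{Preliminaries}\label{sec:1}

Only definitions are needed for what follows.

\begin{notation}
We fix a prime power $q$ and integers $n\ge k\ge1$, and write $[n]=\{1,\dots,n\}$. A vector $v\in\Fq^n$ has \textbf{support} $\sigma(v)=\{i\in[n] : v_i\ne0\}$ and \textbf{weight} $\omega(v)=|\sigma(v)|$.
\end{notation}

\subsection{Minimal Codes}

By an $[n,k]_q$ \textbf{code} we mean a $k$-dimensional subspace of $\Fq^n$, and we call its vectors \textbf{codewords}. Coordinates are allowed to be repeated or identically zero.

\begin{definition}
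A nonzero codeword $c$ of a code $\mC$ is \textbf{minimal} if
$$\{z\in\mC : \sigma(z)\subseteq\sigma(c)\}=\{\lambda c : \lambda\in\Fq\}.$$
The code is \textbf{minimal} if this holds for each nonzero $c\in\mC$.
\end{definition}

\subsection{Cutting Blocking Sets}

We write $\PG(N,q)$ for the projective space whose points are the one-dimensional subspaces of $\Fq^{N+1}$. A \textbf{$d$-flat} is a projective subspace of dimension $d$.

\begin{definition}
Let $1\le r<N$. A set $\mM$ of points of $\PG(N,q)$ is a \textbf{cutting $r$-blocking set} if every $(N-r)$-flat $\Lambda$ is spanned by $\mM\cap\Lambda$. For $r=1$ we speak of a \textbf{cutting blocking set}.
\end{definition}

For $k\ge3$, an $[n,k]_q$ code is minimal exactly when the nonzero columns of a generator matrix represent a cutting blocking set in $\PG(k-1,q)$; see~\cite{ABN,TQLZ}. This explains the relation between the next two sections, but neither proof uses it.

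\section{Maximum Weight Approach}\label{sec:2}

In this section we prove~\eqref{eq:main}, and then explain why the argument avoids polynomials.

\subsection{The Length of Minimal Codes}

\begin{theorem}\label{thm:main}
Let $\mC$ be an $[n,k]_q$ code and let $c\in\mC$ have maximum weight. If $c$ is minimal, then
$$\omega(c)\ge q(k-1)\qquad\text{and}\qquad n\ge(q+1)(k-1).$$
In particular, every minimal $[n,k]_q$ code has $n\ge(q+1)(k-1)$.
\end{theorem}

\begin{proof}
Restrict the codewords of $\mC$ to the positions outside $\sigma(c)$. Since $c$ is minimal, the kernel of this linear map is spanned by $c$, so its image has dimension $k-1$. Take a basis of the image in reduced row echelon form. The sum of its vectors has a $1$ in each of the $k-1$ pivot positions. Hence there is a codeword $z\in\mC$ with
$$a:=|\sigma(z)\setminus\sigma(c)|\ge k-1.$$
The $q$ sets $J_\lambda:=\{i\in\sigma(c) : z_i=\lambda c_i\}$, for $\lambda\in\Fq$, partition $\sigma(c)$. The codeword $z-\lambda c$ vanishes on $\sigma(c)$ exactly at $J_\lambda$, and it agrees with $z$ outside $\sigma(c)$. Thus
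\begin{equation}\label{eq:weight}
\omega(z-\lambda c)=\omega(c)-|J_\lambda|+a.
\end{equation}
As $c$ has maximum weight, $|J_\lambda|\ge a$ for every $\lambda$. Summing over $\lambda$ gives $\omega(c)\ge qa\ge q(k-1)$, and therefore $n\ge\omega(c)+a\ge(q+1)(k-1)$.
\end{proof}

\subsection{Comparison with Earlier Proofs}

\begin{remark}
The sets $J_\lambda$ already appear in the proof of~\cite[Theorem~2.14]{ABNR}, and in geometric form in~\cite{HN}. There $c$ has minimum weight, so~\eqref{eq:weight} gives the opposite inequality $|J_\lambda|\le a$. To profit from it, those proofs need a codeword $z$, not a multiple of $c$, that is nonzero in at least $(q-1)(k-1)$ positions \textit{inside} $\sigma(c)$. Finding it is the task of~\cite[Theorem~2.13]{ABNR}, or of the Jamison--Brouwer--Schrijver Theorem in~\cite{HN}.

When $c$ has maximum weight, we only need $z$ to be nonzero in $k-1$ positions \textit{outside} $\sigma(c)$. This comes from the standard fact that a linear code has a codeword of weight at least its dimension, recorded for instance in~\cite[Proposition~2.1]{CX}. In particular, the bound $(q-1)(k-1)+1$ on the minimum distance of a minimal code~\cite[Theorem~2.8]{ABNR} is neither used nor reproved here.
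\end{remark}

For fixed $q$ and large $k$, minimal codes are known to be longer than~\eqref{eq:main} requires~\cite{BDGP,Sco}. The next example shows that no such improvement follows from the minimality of one codeword of maximum weight.

\begin{example}\label{ex:sharp}
Let $k\ge2$. To $u=(u_0,\dots,u_{k-1})\in\Fq^k$ associate the word made of the $k-1$ blocks
$$\bigl(u_0,\ (u_i+\mu u_0)_{\mu\in\Fq}\bigr)\in\Fq^{q+1},\qquad i\in[k-1].$$
These words form a $[(q+1)(k-1),k]_q$ code. Each block has weight $0$ or $q$, so the codeword $c$ given by $u=(1,0,\dots,0)$ has the maximum weight $q(k-1)$. Its zeros are the positions with $\mu=0$. A codeword vanishing at these positions has $u_1=\dots=u_{k-1}=0$ and is a multiple of $c$. Thus $c$ is minimal, and both inequalities of Theorem~\ref{thm:main} are equalities.
\end{example}

\section{Geometric Approach}\label{sec:3}

A codeword of maximum weight corresponds to a hyperplane containing as few columns of a generator matrix as possible. In this language the argument applies without change to flats of any codimension. The resulting bound is due to Bishnoi, D'haeseleer, Gijswijt and Potukuchi~\cite[Remark~4.2]{BDGP}, who obtain it from the Jamison--Brouwer--Schrijver Theorem.

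\begin{theorem}\label{thm:geom}
Let $\mM$ be a cutting $r$-blocking set in $\PG(N,q)$. Then
$$|\mM|\ge\frac{q^{r+1}-1}{q-1}\,(N-r+1).$$
In particular, a cutting blocking set in $\PG(N,q)$ has at least $(q+1)N$ points.
\end{theorem}

\begin{proof}
Choose an $(N-r)$-flat $\Lambda$ with $|\mM\cap\Lambda|$ as small as possible. It contains $N-r+1$ independent points of $\mM$, which we take as the coordinate points of $\Lambda$. The hyperplane $\Gamma$ of $\Lambda$ with equation $x_0+\dots+x_{N-r}=0$ contains none of them. By the choice of $\Lambda$, every $(N-r)$-flat $\Lambda'$ through $\Gamma$ satisfies
$$|\mM\cap(\Lambda'\setminus\Gamma)|\ge|\mM\cap(\Lambda\setminus\Gamma)|\ge N-r+1.$$
There are $(q^{r+1}-1)/(q-1)$ such flats, and any two of them meet only in $\Gamma$. Adding up these inequalities gives the bound.
\end{proof}

\begin{remark}
The independence of the points in $\Lambda$ is what allows $\Gamma$ to avoid all of them, and their number alone would not suffice. For example, the union of two disjoint planes in $\PG(5,2)$ meets every hyperplane in at least $6$ points, which is more than $N=5$. Yet it has only $14$ points, while $(q+1)N=15$. So~\eqref{eq:main} cannot be obtained in general by regarding a cutting blocking set merely as an $N$-fold blocking set, as is possible for $N\le q$.
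\end{remark}

\end{document}
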